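\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{obs}[theo]{Observation}
\newtheorem{quest}[theo]{Question}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}

\title{Partitioning a triangle-free graph on a surface into a near-forest and a linear forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
It is known that the vertex set of a triangle-free planar graph can be split into two parts, one inducing a forest and the other a linear forest. We extend this theorem to all surfaces: every triangle-free graph of Euler genus $g$ has an induced linear forest whose deletion leaves a forest plus at most $\max\{0,2g-2\}$ edges. In particular, the planar statement holds unchanged in the projective plane. We also show that the coefficient of $g$ is best possible.
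\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $\cF$ for the class of forests, $\cF_d$ for the class of forests of maximum degree at most $d$, and $\cI=\cF_0$ for the class of edgeless graphs. The members of $\cF_2$ are the \emph{linear forests}. An \emph{$(\cF,\cF_d)$-partition} of a graph $G$ is a partition $(F,D)$ of its vertex set with $G[F]\in\cF$ and $G[D]\in\cF_d$.

Planar graphs of girth at least $5$ have $(\cF,\cI)$-partitions, by a theorem of Borodin and Glebov~\cite{BG}. Raspaud and Wang~\cite{RW} and Kawarabayashi and Thomassen~\cite{KT} suggested that excluding triangles is enough. Dross, Montassier and Pinlou~\cite{DMP} made the first step, by proving that every triangle-free planar graph has an $(\cF,\cF_5)$-partition. The degree bound was lowered to $3$ by Feghali and \v{S}\'amal~\cite{FS}, and then to $2$ by Liu and Xu~\cite{LX}. One cannot bound the degree in both parts~\cite{MO}.

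Here we remove the assumption of planarity. Triangle-free graphs have unbounded chromatic number, so some error depending on the surface is unavoidable. Results of this kind are known for $3$-colourings of triangle-free graphs of Euler genus $g$. Dvo\v{r}\'ak, Kr\'al' and Thomas~\cite{DKT} showed that it suffices to delete $O(g)$ vertices, and Choi and Esperet~\cite{CE} showed that it suffices to let one colour class have maximum degree $O(g)$. We measure the error by the \emph{cycle rank} $r(H)$ of a graph $H$, which is the least number of edges whose deletion turns $H$ into a forest.

\begin{quest}\label{q1}
Let $G$ be a triangle-free graph of Euler genus $g$. How small can $r(G[F])$ be made in a vertex-partition $(F,D)$ such that $G[D]$ is a forest of bounded degree?
\end{quest}

Our main result is as follows.

\begin{theo}\label{main}
Every triangle-free graph $G$ of Euler genus $g$ has a vertex-partition $(F,D)$ such that $G[D]$ is a linear forest and $r(G[F])\le\max\{0,2g-2\}$.
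\end{theo}

The case $g=0$ is the theorem of Liu and Xu. The case $g=1$ gives the same conclusion for a larger class.

\begin{cor}\label{proj}
Every triangle-free projective-planar graph has an $(\cF,\cF_2)$-partition.
\end{cor}

Some triangle-free projective-planar graphs, such as the Gr\"otzsch graph, are $4$-chromatic (see~\cite{Y}). Hence $\cF_2$ cannot be replaced by $\cI$ in Corollary~\ref{proj}. For large $g$, Theorem~\ref{main} answers Question~\ref{q1} asymptotically, and dropping the degree condition altogether would not improve the coefficient.

\begin{theo}\label{lower}
For every $\varepsilon>0$ there is a triangle-free graph $G$, of Euler genus $g>0$, such that $r(G[F])>(2-\varepsilon)g$ for every vertex-partition $(F,D)$ in which $G[D]$ is a forest.
\end{theo}

We do not lower the degree bound in the plane, and in particular we do not settle the conjecture of~\cite{KT,RW}. Table~\ref{tab} compares our results with the earlier ones.

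\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|l|}
\hline
Triangle-free graphs & $r(G[F])$ at most & $G[D]$ & References\\ \hline
Planar & $0$ & $\cF_5$ & Dross et al.~\cite{DMP}\\
 & $0$ & $\cF_3$ & Feghali and \v{S}\'amal~\cite{FS}\\
 & $0$ & $\cF_2$ & Liu and Xu~\cite{LX}\\ \hline
Projective-planar & $0$ & $\cF_2$ & Corollary~\ref{proj}\\ \hline
Euler genus $g\ge2$ & $2g-2$ & $\cF_2$ & Theorem~\ref{main}\\ \hline
\end{tabular}
\caption{Vertex-partitions $(F,D)$ of triangle-free graphs.}\label{tab}
\end{table}

The proof of Theorem~\ref{main} is self-contained, but it borrows several ideas. As in~\cite{KT,FS}, vertices on the boundary are required to lie in $F$, and the boundary advances when a vertex is put in $D$. The use of one special vertex that may have only one neighbour in $D$ is due to Liu and Xu~\cite{LX}. Lemma~\ref{empty} and the separation condition in Theorem~\ref{tech}(b) have planar counterparts in~\cite{FS,LX}. The main difference is that we allow any number of edges between the boundary vertices required to lie in $F$, and we weigh these edges against the Euler characteristic. This lets us cut along arcs that do not bound discs.

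We prove Theorem~\ref{main} in Section~\ref{proofmain} and Theorem~\ref{lower} in Section~\ref{tight}.

\subsection*{Notation}

For $S\subseteq V(G)$, the subgraph induced by $S$ is $G[S]$. If $H$ has $c$ components, then $r(H)=|E(H)|-|V(H)|+c$. For a real number $x$ we set $x^+=\max\{0,x\}$.

A \emph{surface} $\Sigma$ is a compact connected $2$-manifold, with possibly empty boundary $\partial\Sigma$ and Euler characteristic $\chi(\Sigma)$. If $\Sigma$ has $b$ boundary components, then $\chi(\Sigma)\le2-b$. The disc is the only surface with non-empty boundary and $\chi>0$. The \emph{Euler genus} of a surface without boundary is $2-\chi(\Sigma)$, and that of a graph is the least Euler genus of such a surface in which it embeds. Embeddings need not be cellular.

\section{Proof of Theorem~\ref{main}}\label{proofmain}

A \emph{patch} $X=(\Sigma,G)$ is a triangle-free graph $G$ embedded in a surface $\Sigma$ with non-empty boundary, in the following way. The vertices on $\partial\Sigma$ are called \emph{outer}, and the others \emph{inner}. Every edge with two outer ends lies in $\partial\Sigma$, and is called an \emph{outer edge}. Every other edge meets $\partial\Sigma$ at most in one of its ends. The patch is \emph{closed} if $\partial\Sigma$ is covered by $G$, and \emph{open} otherwise. If there are $k$ outer edges, the \emph{weight} of $X$ is
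\[
w(X)=k/2-\chi(\Sigma).
\]
So the patches of negative weight are the discs with at most one outer edge. A closed patch has $k\ge4$, and thus weight at least $1$.

An \emph{entry} $(v,\alpha)$ consists of an inner vertex $v$ and an arc $\alpha$ from $v$ to a point of $\partial\Sigma\setminus G$, called the \emph{foot}, such that the interior of $\alpha$ avoids $G\cup\partial\Sigma$. A patch may carry one \emph{marked} entry. A partition $(F,D)$ of $V(G)$ is \emph{good} if
\begin{itemize}
\item all outer vertices are in $F$,
\item $G[D]$ is a linear forest, and
\item the vertex of the marked entry, if it is in $D$, has at most one neighbour in $D$.
\end{itemize}
The \emph{excess} of the partition is $r(G[F])-1+\chi(\Sigma)$. On a disc, the excess is at most $0$ exactly when $G[F]$ is a forest.

A \emph{pocket} of an entry $(v,\alpha)$ is a closed disc in $\Sigma$ bounded by $\alpha$, a path $P$ of $G$, and an arc of $\partial\Sigma$ containing no edge, where $P=vm$ or $P=vym$ with $m$ outer and $y$ inner. The pocket is \emph{short} in the first case and \emph{long} in the second (see Figure~\ref{figpocket}). It is \emph{empty} if it contains no vertex outside $P$.

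\begin{figure}[h]
\centering
\begin{tikzpicture}
\fill[black!12] (-1.6,0)--(0,1.2)--(1.6,1.2)--(2.6,0)--cycle;
\draw[dotted,thick] (-3.2,0)--(4,0) node[right] {$\partial\Sigma$};
\draw (-1.6,0)--(0,1.2)--(1.6,1.2)--(2.6,0);
\draw[dashed] (0,0)--(0,1.2);
\node[right] at (0,0.5) {$\alpha$};
\draw[fill=white] (0,1.2) circle (2pt) node[above] {$v$};
\draw[fill=white] (1.6,1.2) circle (2pt) node[above] {$y$};
\fill (-1.6,0) circle (2pt) node[below] {$m$};
\fill (2.6,0) circle (2pt) node[below] {$m'$};
\end{tikzpicture}
\caption{An entry with a short pocket on the left and a long pocket on the right.}\label{figpocket}
\end{figure}

An inner vertex is \emph{forced} if it is adjacent to both ends of a walk of positive length that follows $\partial\Sigma$ in one direction. An entry is \emph{pinned} if its vertex is forced and it has no short pocket. Finally, a \emph{site} is an outer vertex or an outer edge.

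\begin{theo}\label{tech}
Let $X=(\Sigma,G)$ be an open patch.
\begin{enumerate}
\item[(a)] Let $p\ge1$ be an integer. Suppose that $w(X)\le p$, or that $w(X)=p+\frac12$ and $X$ has a marked entry that is pinned. Then $X$ has a good partition of excess at most $p-1$.
\item[(b)] Suppose that $\Sigma$ is a disc, that $S_1$ and $S_2$ are disjoint sites, and that every outer edge is $S_1$ or $S_2$. Then $X$ has a good partition such that $G[F]$ is a forest with $S_1$ and $S_2$ in different components.
\item[(c)] Suppose that $\Sigma$ is a M\"obius band and that there is no outer edge. Then $X$ has a good partition such that $G[F]$ is a forest.
\end{enumerate}
\end{theo}

Let us first deduce Theorem~\ref{main}. Embed $G$ in a surface of Euler genus $g$, and remove the interior of a small closed disc disjoint from $G$. We get an open patch with $\chi=1-g$ and weight $g-1$, in which the excess equals $r(G[F])-g$. If $g=0$, apply (a) with $p=1$. If $g=1$, apply (c). If $g\ge2$, apply (a) with $p=g-1$.

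\medskip

Suppose now that Theorem~\ref{tech} is false, and let $X=(\Sigma,G)$ be a counterexample to one of its parts with the least number $t$ of inner vertices. In case (b) we assume that $S_1$ and $S_2$ are edges, since a pendant outer edge can be attached to a site that is a vertex.

We have $t\ge1$. Indeed, if $t=0$, then (b) and (c) are trivial, and $r(G)$ is the number of boundary components covered by $G$. As $X$ is open, this number is at most $1-\chi(\Sigma)$, which gives (a).

It follows that $X$ has an entry. To find one, travel through the interior of $\Sigma$ from a point of $\partial\Sigma\setminus G$ towards an inner vertex, and if an edge is met first, continue alongside it to an inner end. We fix an entry $(v,\alpha)$ of $X$, taking the marked one if there is one.

Call a patch \emph{small} if it has fewer than $t$ inner vertices.

\begin{lemm}\label{small}
Every small patch $Y$ has a good partition of excess at most $\lfloor w(Y)^+\rfloor$. If $Y$ is open and $w(Y)>0$, the excess can be made smaller than $w(Y)$.
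\end{lemm}

\begin{proof}
If $Y$ is open, apply Theorem~\ref{tech}(a) with $p=\max\{1,\lceil w(Y)\rceil\}$. If $Y$ is closed, delete an outer edge. The resulting patch is open and has weight $w(Y)-\frac12\le\lfloor w(Y)\rfloor$. Apply Theorem~\ref{tech}(a) with $p=\lfloor w(Y)\rfloor\ge1$. Restoring the edge adds at most $1$ to the excess.
\end{proof}

In particular, a small disc with at most three outer edges has a good partition in which $F$ induces a forest.

\subsection*{Cutting a patch}

We define two operations. They are described for $X$ and $(v,\alpha)$, but the definitions, Observation~\ref{glue} and Lemma~\ref{cut} apply to any patch with an entry (the marked one, if there is one).

\begin{itemize}
\item To \emph{expose} $v$, cut $\Sigma$ along $\alpha$, so that $v$ becomes outer.
\item To \emph{remove} $v$, first choose at most one inner neighbour $x$ of $v$ to be \emph{spared}, and some edges from $v$ to outer vertices to be \emph{skipped}. By default nothing is spared or skipped. Cut $\Sigma$ along $\alpha$ and along all edges at $v$ other than $vx$ and the skipped edges. Then delete $v$ and all its edges.

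Every neighbour of $v$ other than $x$ is now outer. A neighbour that was already outer, and whose edge was cut, has been split into two copies. We call it a \emph{vertex junction}. The curve that carried $vx$ gives an entry at $x$, which we mark.
\end{itemize}
A \emph{chord} is an edge that now has two outer ends but does not lie on the boundary. Both operations end by cutting along every chord, keeping a copy of it on each side. The resulting components are patches, which we call \emph{pieces}. Each has fewer inner vertices than the original patch.

A \emph{junction} is a chord or a vertex junction. If $v$ is exposed, the chords are the edges $vm$ with $m$ outer in $X$. If $v$ is removed, then, as $G$ is triangle-free, every chord joins an inner neighbour $y$ of $v$ to an outer vertex $m$ of $X$ that is not adjacent to $v$. Thus each junction corresponds to a path $vm$ or $vym$, which extends $\alpha$ to an arc with both ends on $\partial\Sigma$. These arcs do not cross. We say that a junction \emph{separates} two sites if its arc does.

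\begin{obs}\label{glue}
Good partitions of the pieces combine into a good partition of $X$, with $v\in F$ if $v$ is exposed and $v\in D$ if $v$ is removed. Its excess is at most the sum of their excesses.
\end{obs}

\begin{proof}
If $v$ is removed, its only possible neighbour in $D$ is $x$, and $x$ has at most one other neighbour in $D$. So the partition is good. Suppose there are $n$ pieces and $s$ junctions. The Euler characteristics of the pieces add up to $\chi(\Sigma)+s$. We recover $G[F]$ by identifying the two copies of each junction in turn. Each identification adds at most $1$ to the cycle rank, and adds nothing if it merges two components, which happens at least $n-1$ times. So the total cycle rank grows by at most $s-n+1$, and the claim follows.
\end{proof}

The \emph{ports} of a piece $Y$ are its outer edges and the copies of vertex junctions that it contains. Let $w^*(Y)$ be half the number of ports of $Y$, minus its Euler characteristic. Let
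\[
W=\sum_Y w(Y)^+,
\]
where the sum is over all pieces. If there is no junction, then there is a single piece, and $W=w(X)^+$.

\begin{lemm}\label{cut}
Suppose that there is at least one junction. Then $\sum_Yw^*(Y)=w(X)$. Every piece has $w^*\ge0$, except for at most one on each side of $\alpha$, which is a pocket and has $w^*=-\frac12$. Moreover,
\begin{equation}\label{W}
W\le w(X)+\frac{N-c}{2},
\end{equation}
where $N\le2$ is the number of these exceptional pieces, and $c$ is the number of copies of vertex junctions that lie in pieces of non-negative weight.
\end{lemm}

\begin{proof}
Each junction creates two ports and adds $1$ to the total Euler characteristic. This gives the first statement.

The boundary of a piece is made of old arcs, which come from $\partial\Sigma$ and may be single points, and of new arcs, which come from the cuts. Each copy of a junction and each of the two copies of the foot accounts for exactly one transition between an old arc and a new arc. Hence:
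\begin{equation}\label{parity}
\text{in each piece, the copies of junctions and of the foot are even in total number.}
\end{equation}
Every piece contains a copy of a junction. So a piece with $w^*<0$ is a disc in which this copy is the only port. By~\eqref{parity}, it contains exactly one copy of the foot. In $\Sigma$, it is therefore bounded by one side of $\alpha$, the path of the junction, and an old arc without edges. That is, it is a pocket.

For these pieces, $w^+=w^*+\frac12$. For the other pieces of negative weight, $w^+=0\le w^*$. For a piece of non-negative weight containing $c'$ copies of vertex junctions, $w^+=w^*-c'/2$. Summing gives~\eqref{W}.
\end{proof}

The next lemma allows an outer vertex to be placed in $D$.

\begin{lemm}\label{push}
Let $Y$ be a small patch on a disc, with no marked entry. Let $y$ be an outer vertex, and let $j$ be the number of outer edges that do not contain $y$. In each case below, the graph of $Y$ has an $(\cF,\cF_2)$-partition $(F,D)$ with the stated property, in which $y\in D$ and all other outer vertices are in $F$.
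\begin{enumerate}
\item[(i)] If $j\le1$, then $y$ has no neighbour in $D$.
\item[(ii)] If $ym$ and $yu$ are distinct outer edges, and any other outer edge contains $u$, then $y$ has no neighbour in $D$ and no path within $F$ joins $m$ to $u$.
\item[(iii)] If $j=2$ and $Y$ has at most $t-2$ inner vertices, then $y$ has at most one neighbour in $D$.
\end{enumerate}
\end{lemm}

\begin{proof}
\emph{Push $y$ inside}, that is, enlarge the disc by a thin strip along $y$ and its outer edges. This gives a patch with $j$ outer edges, and an entry at $y$ whose arc crosses the strip.

(i) Remove $y$. The weight was at most $-\frac12$, so $W\le\frac12$ by Lemma~\ref{cut}. All pieces are small, and we conclude by Lemma~\ref{small} and Observation~\ref{glue}.

(ii) Here $j\le1$. Proceed as in (i), but skip $ym$ and $yu$. Every junction avoids $m$ and $u$, and separates them. If there is a junction, then the piece containing $m$ has just one port, namely the junction nearest to $m$. In that piece, use Theorem~\ref{tech}(b) to separate $m$ from this port. If there is no junction, use it to separate $m$ from $u$, or from the outer edge at $u$ if there is one.

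(iii) Add a path $a_1a_2a_3$ of new outer vertices on the boundary next to the foot, and draw edges $ya_1$ and $ya_3$ alongside the arc of the entry. Mark the entry. The resulting patch is open, is small, and has weight $1$. By Theorem~\ref{tech}(a) it has a good partition in which $F$ induces a forest. The cycle $ya_1a_2a_3$ shows that $y\in D$.
\end{proof}

\subsection*{Reducing the counterexample}

\begin{lemm}\label{empty}
We may assume that every pocket of $(v,\alpha)$ is empty. There is then at most one pocket on each side of $\alpha$.
\end{lemm}

\begin{proof}
Let $\Delta$ be a non-empty pocket, with path $P=vm$ or $P=vym$. Let $X'$ be obtained by deleting the vertices of $\Delta$ that are not on $P$. No outer edge is lost, and a pinned entry stays pinned. So $X'$ satisfies the same hypothesis as $X$. We show that every good partition of $X'$ extends to a good partition of $X$, without changing the cycle rank of the graph induced by $F$ and without joining two of its components. Then $X'$ is also a counterexample, and we can repeat the argument with $X'$.

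Regard $\Delta$ as a disc with $P$ on its boundary. Cut it along all edges that join $v$ or $y$ to an outer vertex of $X$ and are not in $P$. We get small patches on discs, glued together in a tree-like way. If such a patch contains only one of $v$ and $y$, then all its outer edges contain that vertex. If it contains both, then its outer edges form a path made of $vy$ and at most one more edge at each end. We treat each patch separately.
\begin{itemize}
\item If it contains no vertex of $P\cap D$, apply Lemma~\ref{small}.
\item If it contains exactly one vertex of $P\cap D$, apply Lemma~\ref{push}(i) to that vertex.
\item If it contains $v$ and $y$, both in $D$, push $v$ inside and remove it, skipping $vy$. As before, $W\le\frac12$. In the piece containing $y$, the only outer edge that can avoid $y$ is the junction nearest to $y$. Apply Lemma~\ref{push}(i) to $y$ in that piece, and Lemma~\ref{small} to the other pieces.
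\end{itemize}
Together these give an $(\cF,\cF_2)$-partition of the graph in $\Delta$, in which the vertices of $P\cap D$ have no neighbour in $D\setminus P$. This is enough if $P\cap F$ induces a connected graph.

The remaining case is $v,m\in F$ and $y\in D$. We then use Lemma~\ref{push}(ii) instead of (i) in the patch containing the edge $ym$. As a result, no path of $\Delta$ within $F$ joins $m$ to $v$, which is again enough.

Finally, of two distinct pockets on the same side of $\alpha$, one contains a vertex of the path of the other that is not on its own path. So they are not both empty.
\end{proof}

\begin{lemm}\label{parta}
The patch $X$ is not a counterexample to Theorem~\ref{tech}(a).
\end{lemm}

\begin{proof}
Suppose that it is. By Lemma~\ref{small} and Observation~\ref{glue}, and since excesses are integers, we have a contradiction as soon as some operation satisfies
\begin{equation}\label{win}
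W\le p\quad\text{and all pieces are open.}
\end{equation}

Suppose first that $v$ is not forced and has no short pocket. Then $w(X)\le p$. Expose $v$. No piece is a pocket, so $W\le p$. A closed piece would contain a chord, and following its boundary from one copy of $v$ to the next would show that $v$ is forced. Hence~\eqref{win} holds.

So $v$ is forced or has a short pocket. Remove $v$, skipping the edges that bound short pockets. We claim that $W\le p+\frac12$, and that if $W>p$, then sparing a suitable vertex gives $W\le p$.
\begin{itemize}
\item Suppose that there is a short pocket. Then the entry is not pinned, so $w(X)\le p$. If there is no junction, then $W\le p$. Otherwise Lemma~\ref{empty} gives $N\le1$, and~\eqref{W} gives $W\le p+N/2$.
\item Suppose that there is no short pocket. Let $m_0\dots m_\ell$ be a shortest walk showing that $v$ is forced. Its internal vertices are not adjacent to $v$, and $\ell\ge2$ since $G$ is triangle-free. Consider the copy of $m_0$ incident with $m_0m_1$. The boundary of its piece continues after $m_0m_1$ with $m_1m_2$ or with a chord. So this piece has at least two outer edges, and hence non-negative weight. The same holds at the other end of the walk, for a different copy even if $m_0=m_\ell$. Thus $c\ge2$, and~\eqref{W} gives $W\le p+(N-1)/2$.
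\end{itemize}
In both cases $W\le p+\frac12$, and $W>p$ is possible only if some piece is a long pocket. The two estimates remain valid if we spare the middle vertex of its path. Doing so lowers $N$, because there is no other pocket on that side. This proves the claim.

Sparing a vertex only merges pieces, and the merged piece is open. So if no piece is closed when nothing is spared, we obtain~\eqref{win}. We may therefore assume that, with nothing spared, there is a closed piece $C$. From now on $W$ refers to this removal. The boundary of $C$ contains a chord. Let $y$ be the end of this chord that is adjacent to $v$.

Remove $v$ again, this time sparing $y$. The pieces that contained copies of $y$ merge into one open piece $Z$, whose weight is the sum of their weights. The other pieces are unchanged. Let $\nu$ be the number of merged pieces of negative weight. Each of these has exactly one outer edge, a chord at $y$. So it has weight $-\frac12$, and it occupies one of the two corners of $y$ next to the edge $vy$. Hence $\nu\le2$. As $w(C)\ge1$, we have $w(Z)\ge1-\nu/2\ge0$, and the new sum of the positive weights is $W'=W-\nu/2$.

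If $\nu=2$, then $W'<p$. If $\nu=1$, then $W'\le p$ and $Z$ is open with positive weight. In both cases Lemma~\ref{small} gives total excess less than $p$, a contradiction.

So $\nu=0$, and $w(Z)\ge1$. We check that the marked entry of $Z$ is pinned. Follow the boundary of $C$ from a copy of $y$ to the next one, and drop the first and last edges. What remains is a walk of positive length along the boundary of $Z$ between neighbours of $y$, so $y$ is forced. If $y$ had a short pocket in $Z$, then the first chord at $y$ on that side would have cut off a disc with a single outer edge, contrary to $\nu=0$.

By Theorem~\ref{tech}(a), the small patch $Z$ has a good partition of excess at most $\lfloor w(Z)\rfloor-1$. With Lemma~\ref{small} for the other pieces, the total excess is at most $W-1<p$, a contradiction.
\end{proof}

\begin{lemm}\label{partbc}
The patch $X$ is not a counterexample to Theorem~\ref{tech}(b) or (c).
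\end{lemm}

\begin{proof}
Suppose that it is, and note that $w(X)=0$. In case (b), every junction that does not bound a pocket separates $S_1$ from $S_2$. So the pieces other than pockets are arranged in a row from $S_1$ to $S_2$.

We begin with a special situation in case (b): there is no short pocket, and $v$ has neighbours $m_1\in S_1$ and $m_2\in S_2$. Remove $v$. Then $m_1$ and $m_2$ are junctions of the row. Each piece of the row has two ports, except that each of the two end pieces may also have the chord of a long pocket. So every piece has at most three outer edges. The piece next to $m_1$ on the side of $m_2$ has two disjoint ports. Apply Theorem~\ref{tech}(b) to them, and Lemma~\ref{small} to the other pieces. Then $G[F]$ is a forest that separates $S_1$ from $S_2$, a contradiction.

In all other situations we proceed as follows. If there is no short pocket, expose $v$. If there is one, remove $v$, skipping the edges that bound short pockets, and sparing the middle vertex of the path of the long pocket if it exists. By Lemma~\ref{empty}, no piece is a pocket. If there is no junction, the only piece is a small patch satisfying the same hypothesis as $X$, and we are done.

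Otherwise, Lemma~\ref{cut} shows that every piece has $w^*=0$. As each piece has a port, it is a disc with exactly two ports. So the junctions link the pieces in a row in case (b), and in a single ring, possibly of one piece, in case (c).

It suffices to find a piece whose two ports are disjoint. Indeed, we can then apply Theorem~\ref{tech}(b) to this piece and Lemma~\ref{small} to the others. In case (b), this gives a forest that separates $S_1$ from $S_2$. In case (c), glue back all junctions except for one at this piece. We get a forest in which the two copies of the last junction are in different components, so gluing them creates no cycle.

In case (c), consider a piece containing a copy of the foot. By~\eqref{parity}, it contains both copies. They are not joined by a single new arc, because there is a junction. They are not joined by a single old arc either, because $\partial\Sigma$ is connected and the junction ends on it. Hence the two copies of the foot alternate with the two ports around the piece, and the ports are disjoint.

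In case (b) with $v$ exposed, we may assume that $v$ has no neighbour in $S_1$, since the special situation is excluded. Then the piece containing $S_1$ has disjoint ports.

There remains case (b) with $v$ removed, and with the two ports of every piece intersecting. A vertex junction is disjoint from all other junctions, so it would have to belong to both $S_1$ and $S_2$. Hence all junctions are chords. The first one ends in $S_1$ and the last one ends in $S_2$. So two consecutive chords have different ends on $\partial\Sigma$, and therefore share their other end $y$, a neighbour of $v$.

Remove $v$ again, with the same skipped edges but sparing nothing. There is at most one long pocket. So at most one piece has three ports, and all others have at most two. We put $y$ in $D$, as follows.
\begin{itemize}
\item To the pieces not containing $y$, apply Lemma~\ref{small}.
\item To each piece between two consecutive chords at $y$, apply Lemma~\ref{push}(ii). There is at least one such piece.
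\item Two more pieces contain $y$. To each of them apply Lemma~\ref{push}(i), or Lemma~\ref{push}(iii) if it has three outer edges. The latter happens at most once, and is allowed since neither $v$ nor $y$ is an inner vertex of the piece.
\end{itemize}
The only neighbour of $v$ in $D$ is $y$, and $y$ has at most one other neighbour in $D$. So the partition is good. The graph $G[F]$ is a forest, and a piece between two chords at $y$ separates $S_1$ from $S_2$ in it. This is a contradiction.
\end{proof}

By Lemmas~\ref{parta} and~\ref{partbc} there is no counterexample. This proves Theorem~\ref{tech}, and with it Theorem~\ref{main}.

\section{Tightness}\label{tight}

We now prove Theorem~\ref{lower}. Alon, Ben-Shimon and Krivelevich~\cite{ABK} showed that there is a constant $C$ such that, for every large $n$, some regular triangle-free graph $H$ on $n$ vertices has independence number $a\le C\sqrt{n\log n}$. Let $d$ be the degree of $H$, and let $e=dn/2$ be its number of edges. Since $a\ge n/(d+1)$, the degree $d$ tends to infinity with $n$.

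Let $G$ be obtained from $H$ by replacing each vertex $u$ with two non-adjacent vertices $u^0$ and $u^1$, and each edge $ux$ with the four edges $u^ix^j$. Then $G$ is triangle-free and $2d$-regular. It has $2n$ vertices, $4e$ edges, and independence number $2a$. Let $g$ be its Euler genus, which is positive for large $n$.

Quadrangular embeddings of such graphs go back to White~\cite{W}. We describe one for completeness. For each vertex $u$ of $H$, order its neighbours cyclically as $x_1,\dots,x_d$, and attach a disc to each of the $d$ cycles
\[
u^0\,x_i^1\,u^1\,x_{i+1}^0\qquad(\text{indices modulo }d).
\]
Every edge $u^ix^j$ lies on one disc attached for $u$ and on one attached for $x$. Around $u^0$, and likewise around $u^1$, the discs link the neighbours in the single cyclic order $x_1^0,x_1^1,x_2^0,x_2^1,\dots,x_d^0,x_d^1$. So a component of $H$ with $n'$ vertices and $e'$ edges gives a surface of Euler genus
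\[
2-2n'+4e'-2e'\le2e'.
\]
Taking the connected sum of these surfaces, we get $g\le2e$.

Let $(F,D)$ be a vertex-partition of $G$ such that $G[D]$ is a forest. Forests are bipartite, so $|D|\le4a$. Hence at most $8ad=16ea/n$ edges have an end in $D$, and
\[
r(G[F])\ge4e-\frac{16ea}{n}-2n=\Bigl(4-\frac{16a}{n}-\frac4d\Bigr)e .
\]
For large $n$ this exceeds $(2-\varepsilon)g$, which proves Theorem~\ref{lower}.

\end{document}
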